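\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{The weak Bernoulli property of determinantal point processes:\\
tree representations and a fourth power criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a stationary determinantal point process is weak Bernoulli,
that is, absolutely regular. On $\Z$, for a symbol $f$ bounded away from
$0$ and $1$, we prove that this holds if and only if
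$\sum_{n\ge1} n|\hat f(n)|^4<\infty$, and we characterize $\varphi$-mixing
as well. Both conditions are necessary for every symbol. The sufficient
condition known before has exponent $2$ in place of $4$. On $\R$ the fourth
power condition is again necessary. For strictly contractive kernels it is
sufficient once a Poisson process of arbitrarily small intensity is
superposed, and exponent $2$ is sufficient without it. The proofs rest on
inequalities for determinantal processes on finite sets whose constants do
not deteriorate when a tree representation is refined.
\end{abstract}

\section{Introduction}\label{s:1}

Let $f\colon\R/\Z\to[0,1]$ be measurable, with Fourier coefficients
$\hat f(n)$. The stationary determinantal process on $\Z$ with symbol $f$ is
the point process $X$ whose correlation functions are
\begin{equation}\label{e:corr}
\rho^m(x_1,\dots,x_m)=\det[K(x_i,x_j)]_{i,j=1}^m,\qquad K(x,y)=\hat f(x-y).
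\end{equation}
The same formula defines a stationary process on $\R$ when
$f\colon\R\to[0,1]$ is integrable and $\hat f$ is its Fourier transform.

For $g>0$, let $\beta(g)$ be the total variation distance between the joint
law of the restrictions of $X$ to $(-\infty,0]$ and $[g,\infty)$ and the
product of their laws. The process is \emph{weak Bernoulli} if
$\beta(g)\to0$. Let $\varphi(g)$ be the supremum of
$|P(\mathsf B\mid\mathsf A)-P(\mathsf B)|$ over events $\mathsf A$ of the
first half-line with $P(\mathsf A)>0$ and events $\mathsf B$ of the second.
The process is \emph{$\varphi$-mixing} if $\varphi(g)\to0$. We refer to
\cite{Br} for these notions and for the stronger $\psi$-mixing property.

All these processes are tail trivial \cite{L03,ST,OO}, and all are Bernoulli
in the sense of ergodic theory \cite{LS,O}. The weak Bernoulli property is
finer. Shirai and Takahashi \cite{ST} proved it on $\Z$ under the condition
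\begin{equation}\label{e:two}
\sum_{n\ge1}n|\hat f(n)|^2<\infty .
\end{equation}
Lyons and Steif discuss the property in \cite[Section 3]{LS}. To our
knowledge, the problem of deciding which symbols have it has remained open
since those papers. Consider the assumption:

\smallskip\noindent
(A1)\quad There is $\eps>0$ such that $\eps\le f\le1-\eps$ almost everywhere.
\smallskip

\noindent
Under (A1), Fan, Liao and Qiu \cite{FLQ} showed that \eqref{e:two} is
equivalent to $\psi$-mixing. On continuous spaces, the mixing estimates of
\cite{PDL,P} depend on the volume of a window, and so do not apply to two
half-lines.

Our first theorem solves the problem under (A1). The answer is not
\eqref{e:two}.

\begin{theorem}\label{t:11}
Let $X$ be the determinantal process on $\Z$ with symbol $f$. Consider
\begin{gather}
\sum_{n\ge1}n|\hat f(n)|^4<\infty,\label{e:four}\\
\sum_{k\ge1}\Big(\sum_{n\ge k}|\hat f(n)|^2\Big)^2<\infty.\label{e:phi}
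\end{gather}
\begin{enumerate}
\item[(1)] For every $f$, the weak Bernoulli property implies
\eqref{e:four}, and $\varphi$-mixing implies \eqref{e:phi}.
\item[(2)] Assume (A1). Then $X$ is weak Bernoulli if and only if
\eqref{e:four} holds, and $X$ is $\varphi$-mixing if and only if
\eqref{e:phi} holds.
\end{enumerate}
\end{theorem}

Thus, under (A1), jumps of $f$ are allowed, and the critical H\"older
exponent is $1/4$ rather than $1/2$. See Section~\ref{s:7}.

An integrable symbol on $\R$ cannot satisfy (A1). On $\Z$, the lower bound
in (A1) says that $X$ is the union of a determinantal process and an
independent Bernoulli set, and this formulation does have a counterpart on
$\R$. Let $\Pi_\lambda$ be a Poisson process of intensity $\lambda\ge0$,
independent of $X$.

\begin{theorem}\label{t:12}
Let $X$ be the determinantal process on $\R$ with symbol $f$.
\begin{enumerate}
\item[(1)] If $X+\Pi_\lambda$ is weak Bernoulli for some $\lambda\ge0$, then
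$\int|x||\hat f(x)|^4dx<\infty$.
\item[(2)] If $\|f\|_\infty<1$ and $\lambda>0$, then $X+\Pi_\lambda$ is weak
Bernoulli if and only if $\int|x||\hat f(x)|^4dx<\infty$.
\item[(3)] If $\|f\|_\infty<1$ and $\int|x||\hat f(x)|^2dx<\infty$, then $X$
itself is weak Bernoulli.
\end{enumerate}
\end{theorem}

We do not obtain a characterization on $\Z$ without (A1), nor on $\R$ with
$\lambda=0$. Some assumption is needed in Theorem~\ref{t:11}(2): the sine
process satisfies \eqref{e:four} and is not weak Bernoulli
(Example~\ref{x:sine}).

Here is the idea of the proof. Two sites have covariance $-|K(x,y)|^2$, so
their mutual information is of order $|K(x,y)|^4$. Summing over the pairs
separated by the origin gives \eqref{e:four}. The chain rule for information,
however, involves the kernel conditioned on other sites. Conditioning
brings in an inverse matrix, for which (A1) gives a bound on $\ell^2$ only.
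We show that conditioning is bounded on $\ell^4$ \emph{on average}
(Lemma~\ref{l:32}). For this we reveal the sites in random order. The entries
of the conditional kernel are then martingales, and their fourth moments
satisfy a closed differential inequality.

To pass to continuous spaces we use the tree representation of H.~Osada and
S.~Osada \cite{OO}. The numbers of particles in the cells of a partition do
not form a determinantal process. They are, however, the fiber counts of a
discrete determinantal process, obtained by writing $K$ in an orthonormal
basis adapted to the partition. In \cite{OO} this transfers a zero-one law.
We use it to transfer inequalities, and these must be uniform in the
partition. Since the diagonal of the discrete kernel tends to zero with the
mesh, we prove the discrete inequalities with weights, and with constants
that do not depend on the weights.

Gradual revelation of coordinates is a standard device; see \cite{CE} for a
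general account. We differentiate along it by the Margulis--Russo formula.
The quadratic statistic used for necessity is modeled on the Gaussian theory
in \cite{IR}.

The paper is organized as follows. Section~\ref{s:2} states four
inequalities, Theorems~\ref{t:21}--\ref{t:24}, and recalls the tree
representation. Section~\ref{s:3} treats conditional kernels.
Sections~\ref{s:4} and~\ref{s:5} prove the four inequalities, and
Section~\ref{s:6} deduces Theorems~\ref{t:11} and~\ref{t:12}.
Section~\ref{s:7} contains examples.

\section{Set up and main results}\label{s:2}

Let $S$ be a countable set with the counting measure, or $\R^d$ with the
Lebesgue measure. Stationarity is not needed in this section. We assume:

\smallskip\noindent
(A2)\quad $K$ is a continuous Hermitian kernel on $S$, $0\le K\le1$ as an
operator on $L^2(S)$, and $K(x,x)\le\rho$ for all $x$.
\smallskip

\noindent
Let $X$ be the determinantal process with kernel $K$. On $\R^d$ we put
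$Y=X+\Pi_\lambda$. On a countable set we put $\lambda=0$ and $Y=X$, and we
write $X_x\in\{0,1\}$ for the occupation of $x$.

Let $A,B\subset S$ be disjoint open sets, and write $X_A$ for the
restriction of $X$ to $A$. Let $\beta_X(A,B)$ and $I_X(A,B)$ be the total
variation distance and the relative entropy of the law of $(X_A,X_B)$ from
the product of its marginals. Here the total variation distance is the
supremum over events. Define $\varphi_X(A,B)$ as in Section~\ref{s:1}, with
the conditioning event on $A$. By Pinsker's inequality,
\begin{equation}\label{e:pinsker}
\beta_X(A,B)\le\sqrt{I_X(A,B)/2}.
\end{equation}
We set
\[
\cE_p(A,B)=\int_A\int_B|K(x,y)|^p\,dy\,dx,\qquad
\cD(A,B)=\int_B\Big(\int_A|K(x,y)|^2dx\Big)^2dy .
\]

\begin{theorem}\label{t:21}
There is an absolute constant $C$ such that, for every $\lambda\ge0$,
\[
\beta_Y(A,B)\ge1-C(\rho+\lambda)^2/\cE_4(A,B).
\]
\end{theorem}

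\begin{theorem}\label{t:22}
If $K\le1-\eps$, then $\beta_X(A,B)\le2\,\cE_2(A,B)/\eps$.
\end{theorem}

\begin{theorem}\label{t:23}
\textup{(1)} If $S$ is countable, then $I_X(A,B)\ge8\,\cE_4(A,B)$. If in
addition $\eps\le K\le1-\eps$, then $I_X(A,B)\le C(\eps)\,\cE_4(A,B)$.

\noindent\textup{(2)} If $S=\R^d$, $K\le1-\eps$ and $\lambda>0$, then
$I_Y(A,B)\le C(\eps,\rho,\lambda)\,\cE_4(A,B)$.
\end{theorem}

\begin{theorem}\label{t:24}
Let $S$ be countable.

\noindent\textup{(1)} If every finite subset of $A$ is contained in $X$ with
positive probability, then $\varphi_X(A,B)\ge1-16/\cD(A,B)$.

\noindent\textup{(2)} If $\eps\le K\le1-\eps$, then
$\varphi_X(A,B)\le C(\eps)\sqrt{\cD(A,B)}$.
\end{theorem}

We use three standard properties of $\beta$ and $I$. They do not increase
when each of the two variables is replaced by a function of it. They are
lower semicontinuous under convergence of the joint law in total variation.
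They converge along increasing sequences of $\sigma$-fields, and so does
$\varphi$. Consequently, we may assume that $A$ and $B$ are finite when $S$ is
countable. On $\R^d$ we may assume that they are finite unions of dyadic
cubes, and it suffices to consider counts in small dyadic cubes.

Let $\Lambda=A\cup B\subset\R^d$ be such a union. For large $\ell$, let
$\Delta(\ell)$ be its partition into dyadic cubes of volume $v=2^{-d\ell}$.
For each $a\in\Delta(\ell)$, take the Haar basis of $L^2(a)$. Its index set is
the \emph{fiber} over $a$, and its first element $v^{-1/2}1_a$ is the
\emph{root}. Together these bases form an orthonormal basis
$\{u_i\}_{i\in\mathbb I(\ell)}$ of $L^2(\Lambda)$. Put
\[
\mathsf K(i,j)=\int_\Lambda\int_\Lambda
\overline{u_i(x)}K(x,y)u_j(y)\,dx\,dy .
\]
This matrix is unitarily equivalent to $1_\Lambda K1_\Lambda$, so it defines
a determinantal process on $\mathbb I(\ell)$, which we call the \emph{lift}.

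\begin{lemma}[Tree representation {\cite[Theorems 2.1 and 2.2]{OO}}]\label{l:tree}
Let $N_a$ be the number of points of the lift in the fiber over $a$. Then
$(N_a)_{a\in\Delta(\ell)}$ has the same law as $(X(a))_{a\in\Delta(\ell)}$.
\end{lemma}

\begin{proof}
The generating function of $(X(a))_a$ is the Fredholm determinant
$\det\big(1+\sum_a(z_a-1)1_aK1_\Lambda\big)$. In the basis $\{u_i\}$,
multiplication by $1_a$ is the coordinate projection onto the fiber over $a$.
The determinant is therefore also the generating function of $(N_a)_a$.
\end{proof}

Writing $i\in a$ when $i$ lies over $a$, we have
\begin{equation}\label{e:inv}
\sum_{i\in a}\mathsf K(i,i)=\int_aK(x,x)\,dx\le\rho v,\qquad
\sum_{i\in a,\,j\in b}|\mathsf K(i,j)|^2=\int_a\int_b|K|^2 .
\end{equation}
Keeping the first $m$ indices of each fiber gives a determinantal process on
a finite set, the \emph{truncated lift}. As $m\to\infty$, its fiber counts
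increase to $(N_a)_a$. They converge in total variation and in $L^p$ for
every $p<\infty$.

\section{Conditional kernels on finite sets}\label{s:3}

Let $E$ be finite, and let $X\subset E$ be determinantal with kernel
$0\le K\le1$. From $K^2\le K$ we get
\begin{equation}\label{e:row}
\sum_{y\ne x}|K_{xy}|^2\le K_{xx}(1-K_{xx}).
\end{equation}
For $F\subset E$, let $M_F=K_{FF}-1_{F\setminus X}$, where the last term is a
diagonal projection. The probability of the configuration $X_F$ is
$|\det M_F|$. Given $X_F$, the process on $E\setminus F$ is determinantal with
kernel
\begin{equation}\label{e:schur}
K^F_{xy}=K_{xy}-K_{xF}M_F^{-1}K_{Fy};
\end{equation}
see \cite{L03,ST}. Schur complements can be taken one index at a time. Hence,
for distinct $x,y,z\notin F$, and also for $x=y\ne z$,
\begin{equation}\label{e:step}
K^{F\cup z}_{xy}=K^F_{xy}-K^F_{xz}K^F_{zy}\,\zeta_z,\qquad
\zeta_z=\frac1{K^F_{zz}-1+X_z}.
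\end{equation}
Put $\pi^F_z=K^F_{zz}(1-K^F_{zz})$. If $\pi^F_z>0$, then
\begin{equation}\label{e:mom}
\E[\zeta_z\mid X_F]=0,\qquad \E[\zeta_z^2\mid X_F]=1/\pi^F_z,\qquad
\E[\zeta_z^4\mid X_F]\le1/(\pi^F_z)^3 .
\end{equation}
If $\pi^F_z=0$, the correction in \eqref{e:step} vanishes by \eqref{e:row}.
In either case $K^F_{xy}$ is a martingale as $F$ increases.

Let $w_x>0$ be weights and $W=\operatorname{diag}(w_x)$. In the rest of this
section we assume:

\smallskip\noindent
(E)\quad $\eps W\le K\le1-\eps$, and $K_{xx}\le w_x/\eps$ for all $x$.
\smallskip

\noindent
Below, $C$ denotes constants that depend on $\eps$ only. They do not depend
on $E$ or on the weights.

\begin{lemma}\label{l:31}
For every $F$ and every configuration on $F$, the matrix $M_F$ is invertible
and the following statements hold.
\begin{enumerate}
\item[(1)] $\eps W\le K^F\le1-\eps$ and $K^F_{xx}\le2w_x/\eps^2$. In
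particular, $K^F$ satisfies (E) with $\eps^2/2$ in place of $\eps$, and
$\pi^F_x\ge\eps^2w_x$.
\item[(2)] For $x\notin F$, we have
$\sum_{z\ne x}|K^{F\setminus z}_{zx}|^2\le Cw_x$.
\item[(3)] If $W=1$, then $\|M_F^{-1}\|\le1/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split a vector $b$ on $F$ as $b_1+b_0$, supported on $F\cap X$ and
$F\setminus X$ respectively. Then
\[
\operatorname{Re}\langle b_1-b_0,M_Fb\rangle
=\langle b_1,Kb_1\rangle+\langle b_0,(1-K)b_0\rangle .
\]
This gives invertibility and (3).

Let $u$ be supported on $E\setminus F$. Put $a=M_F^{-1}(Ku)_F$, $b=u-a$,
$b_0=b1_{F\setminus X}$ and $b_1=b-b_0$. Then $Kb=K^Fu$ on $E\setminus F$, and
$Kb=b_0$ on $F$. Thus $\langle b_1,Kb\rangle=\langle u,K^Fu\rangle$ and
$\langle b_0,Kb\rangle=\|b_0\|^2$. Subtracting and taking real parts, we obtain
\begin{equation}\label{e:energy}
\langle u,K^Fu\rangle=\langle b_1,Kb_1\rangle+\langle b_0,(1-K)b_0\rangle
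\ge\eps\langle b_1,Wb_1\rangle+\eps\|b_0\|^2 .
\end{equation}
Since $b_1=u$ off $F$, this gives $K^F\ge\eps W$. The identity in
\eqref{e:energy}, applied to $1-K$ and the complementary configuration, gives
$1-K^F\ge\eps$. Now take $u=e_x$. By the Cauchy--Schwarz inequality and
\eqref{e:energy},
\[
(K^F_{xx})^2=|\langle e_x,Kb\rangle|^2\le K_{xx}\langle b,Kb\rangle
=K_{xx}(K^F_{xx}+\|b_0\|^2)\le\frac2\eps K_{xx}K^F_{xx}.
\]
This proves (1).

In (2), the terms with $z\notin F$ sum to at most $K^F_{xx}$ by
\eqref{e:row}. For $z\in F$, eliminate the unknowns indexed by $F\setminus z$
from $M_Fa=K_{Fx}$. This leaves
\[
K^{F\setminus z}_{zx}=(K^{F\setminus z}_{zz}-1+X_z)\,a_z .
\]
The square of the bracket is at most $1$ if $X_z=0$. If $X_z=1$, it is at most
$K^{F\setminus z}_{zz}\le Cw_z$. Hence the terms with $z\in F$ sum to at most
$\|b_0\|^2+C\langle b_1,Wb_1\rangle$. By \eqref{e:energy} and (1), this is at
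most $Cw_x$.
\end{proof}

Let $(h_y)_{y\in E}$ be vectors in a Hilbert space. For $y\notin F$, define
\[
h^F_y=h_y-\sum_{z\in F}(M_F^{-1}K_{Fy})_z\,h_z .
\]
This is \eqref{e:schur} with $h$ appended to $K$ as additional rows. As in
\eqref{e:step},
\begin{equation}\label{e:hstep}
h_y^{F\cup z}=h^F_y-K^F_{zy}\,\zeta_z\,h^F_z ,
\end{equation}
so $h^F_y$ is also a martingale in $F$. The next lemma is the main estimate.

\begin{lemma}\label{l:32}
For any sets $F_y\subset E\setminus y$,
\[
\sum_{y\in E}\frac{\E\|h_y^{F_y}\|^4}{w_y}\le
C\sum_{y\in E}\frac{\|h_y\|^4}{w_y}.
\]
\end{lemma}

\begin{proof}
Let $F(t)$ contain each point of $E$ with probability $t$, independently of
the other points and of $X$. Put
\[
U(t)=\sum_yw_y^{-1}\,\E\|h_y^{F(t)\setminus y}\|^4 .
\]
By Jensen's inequality, the left-hand side in the lemma is at most $U(1)$.
The sum on the right-hand side is $U(0)$. It is therefore enough to prove
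$U'\le CU$.

For $y\ne z$, write $G=F(t)\setminus\{y,z\}$ and $p=|K^G_{zy}|^2$. Both are
symmetric in $y$ and $z$. The Margulis--Russo formula gives
\[
U'(t)=\sum_{y\ne z}w_y^{-1}\,
\E\big[\|h_y^{G\cup z}\|^4-\|h_y^G\|^4\big].
\]
In any Hilbert space,
\[
\|a+b\|^4\le\|a\|^4+4\|a\|^2\operatorname{Re}\langle a,b\rangle
+8\|a\|^2\|b\|^2+3\|b\|^4 .
\]
We apply this to \eqref{e:hstep}. By \eqref{e:mom} the linear term has mean
zero, and we get
\[
U'(t)\le\sum_{y\ne z}\frac1{w_y}\,\E\Big[
\frac{8\|h^G_y\|^2\|h^G_z\|^2\,p}{\pi^G_z}
+\frac{3\|h^G_z\|^4\,p^2}{(\pi^G_z)^3}\Big].
\]
By Lemma~\ref{l:31}(1), $\pi^G_z\ge\eps^2w_z$ and
$p\le K^G_{yy}K^G_{zz}\le Cw_yw_z$. Hence
\[
U'(t)\le C\sum_{y\ne z}\E\Big[\Big(\frac{\|h^G_y\|^4}{w_y^2}
+\frac{\|h^G_z\|^4}{w_z^2}\Big)p\Big]
=2C\sum_{y\ne z}\E\Big[\frac{\|h^G_y\|^4}{w_y^2}\,p\Big].
\]
Fix $y$ and put $F=F(t)\setminus y$, so that $G=F\setminus z$. The variable
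$p$ is determined by $F(t)$ and $X_G$, and the conditional expectation of
$h^F_y$ given these data is $h^G_y$. By Jensen's inequality we may replace
$\|h^G_y\|^4$ by $\|h^F_y\|^4$, which does not depend on $z$. Thus
\[
U'(t)\le C\sum_y\E\Big[\frac{\|h^F_y\|^4}{w_y^2}
\sum_{z\ne y}|K^{F\setminus z}_{zy}|^2\Big]\le CU(t),
\]
where the last step is Lemma~\ref{l:31}(2).
\end{proof}

\section{Proof of Theorems \ref{t:21} and \ref{t:22}}\label{s:4}

Assumption (E) is not used in this section.

\subsection{Proof of Theorem \ref{t:21}}

Let $E=A\cup B$ be finite, and put $p_{xy}=|K_{xy}|^2$. The covariance matrix
of $X$ is $\Sigma_{xy}=K_{xx}\delta_{xy}-p_{xy}$. It satisfies
\begin{equation}\label{e:cov}
\sum_yp_{xy}\le K_{xx},\qquad \sum_y|\Sigma_{xy}|\le2K_{xx}.
\end{equation}
For real numbers $c_{xy}$ with $x\in A$ and $y\in B$, set
\[
T=\sum_{x,y}c_{xy}(X_x-K_{xx})(X_y-K_{yy}),\qquad
\|c\|^2=\sum_{x,y}c_{xy}^2K_{xx}K_{yy}.
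\]

\begin{lemma}\label{l:41}
We have $\E T=-\sum c_{xy}p_{xy}$ and $\Var T\le C\|c\|^2$, with an absolute
constant $C$. If $X_A$ and $X_B$ are replaced by independent copies, then $T$
has mean zero and variance at most $4\|c\|^2$.
\end{lemma}

\begin{proof}
The means are immediate. With $\kappa$ denoting the fourth joint cumulant,
\[
\Var T=\sum_{x,x'\in A}\ \sum_{y,y'\in B}c_{xy}c_{x'y'}
\big(\Sigma_{xx'}\Sigma_{yy'}+\Sigma_{xy'}\Sigma_{yx'}
+\kappa(x,y,x',y')\big).
\]
By $2|c_{xy}c_{x'y'}|\le c_{xy}^2+c_{x'y'}^2$ and \eqref{e:cov}, each of the
first two terms contributes at most $4\|c\|^2$. For independent copies, only
the first term is present.

For small diagonal $h$, we have
$\log\E e^{\sum h_xX_x}=\tr\log(1+(e^h-1)K)$. Expanding to order four shows
that $\kappa(x_1,\dots,x_4)$ is a linear combination, with universal
coefficients, of products
\[
R_1(x_{\sigma1},x_{\sigma2})R_2(x_{\sigma2},x_{\sigma3})
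R_3(x_{\sigma3},x_{\sigma4})R_4(x_{\sigma4},x_{\sigma1}),
\]
where $\sigma$ is a permutation and each $R_i$ is $K$ or the identity. In a
nonzero product, a factor joining $A$ to $B$ must be $K$. Let
$V=(c_{xy}K_{xy})$. Its Hilbert--Schmidt norm is at most $\|c\|$, because
$p_{xy}\le K_{xx}K_{yy}$.

Suppose that $x$ and $y$ are adjacent in the cycle. Then so are $x'$ and
$y'$. The sum has the form $\tr(V_1RV_2R')$, with $V_1,V_2\in\{V,V^*\}$ and
with contractions $R,R'$. Its modulus is at most $\|c\|^2$.

Otherwise the product is, up to complex conjugation,
$R_{xx'}K_{x'y}R'_{yy'}K_{y'x}$. If $R=R'=K$, its modulus is at most
$(p_{xx'}p_{yy'}+p_{x'y}p_{y'x})/2$, and \eqref{e:cov} bounds the sum by
$\|c\|^2$. If $R$ is the identity, the sum equals $\tr(VR'V^*)$. If $R'$ is
the identity, it equals $\tr(V^*RV)$. Both have modulus at most $\|c\|^2$.
\end{proof}

On a countable set, take $c=p$. Then $\E T=-\cE_4$ and
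$\|c\|^2\le\rho^2\cE_4$. Apply Chebyshev's inequality to the event
$\{T\le-\cE_4/2\}$, under the joint law and under the product law. This gives
the theorem.

On $\R^d$, for cubes $a\subset A$ and $b\subset B$ of $\Delta(\ell)$, let
$c_{ab}$ be the average of $|K|^2$ over $a\times b$. Put
\[
m_\ell=v^2\sum_{a,b}c_{ab}^2,\qquad
T=\sum_{a,b}c_{ab}\,(Y(a)-\E Y(a))(Y(b)-\E Y(b)).
\]
First let $\lambda=0$. We apply Lemma~\ref{l:41} to the truncated lift, with
$c_{ij}=c_{ab}$ for $i\in a$ and $j\in b$, and then remove the truncation. By
Lemma~\ref{l:tree} and \eqref{e:inv}, $\E T=-m_\ell$ and
$\Var T\le C\rho^2m_\ell$. Under the product law, $T$ is centered and obeys
the same variance bound.

For $\lambda>0$, expanding $Y=X+\Pi_\lambda$ adds three centered terms to
$T$. In each of them the two factors are independent. Since
$\sum_{a'}|\Cov(X(a),X(a'))|\le2\rho v$, each has variance at most
$2(\rho+\lambda)^2m_\ell$, under either law. Chebyshev's inequality now yields
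$\beta_Y(A,B)\ge1-C(\rho+\lambda)^2/m_\ell$. Finally $m_\ell\to\cE_4(A,B)$,
because $K$ is continuous. \qed

\subsection{Proof of Theorem \ref{t:22}}

We use the domination theorem of Lyons and Borcea--Br\"and\'en--Liggett
\cite{L03,BBL}, in the form stated in \cite[Section 2.4]{L14}. If
$0\le K_1\le K_2\le1$ on a finite set, then the two determinantal processes
can be coupled so that the first is contained in the second. In particular,
their total variation distance is at most $\tr(K_2-K_1)$.

Let $E=A\cup B$ be finite, and reveal the sites of $A$ in a fixed order.
Throughout, $K^F\le1-\eps$. Indeed, revealing a particle decreases the kernel,
and revealing an empty site replaces $1-K^F$ by a Schur complement.

Let $z$ be the site that follows $F$, and put
$s_z=\sum_{y\in B}|K^F_{zy}|^2$. Assume $\pi^F_z>0$; otherwise $s_z=0$ and the
kernel does not change. By \eqref{e:step}, the two possible kernels on $B$
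after this step are ordered, and their traces differ by $s_z/\pi^F_z$. The law
of $X_B$ given $X_F$ is the mixture of the two corresponding laws, with
weights $K^F_{zz}$ and $1-K^F_{zz}$. So the step moves the conditional law of
$X_B$ by at most $2s_z$ in expected total variation. Therefore
\begin{equation}\label{e:beta}
\beta_X(A,B)\le2\sum_{z\in A}\E s_z .
\end{equation}
Put $\Phi_F=\sum_{x\in A\setminus F,\,y\in B}|K^F_{xy}|^2$. Since
$(K^F)^2\le(1-\eps)K^F$, we have
$\sum_{x\ne z}|K^F_{xz}|^2\le(1-\eps)\pi^F_z$. By \eqref{e:step} and
\eqref{e:mom},
\[
\E[\Phi_{F\cup z}\mid X_F]
=\Phi_F-s_z+\frac{s_z}{\pi^F_z}\sum_{x\in A\setminus(F\cup z)}|K^F_{xz}|^2
\le\Phi_F-\eps s_z .
\]
Summation gives $\eps\sum_z\E s_z\le\Phi_\emptyset=\cE_2(A,B)$. Together with
\eqref{e:beta}, this proves the theorem on countable sets.

On $\R^d$, the kernel of the truncated lift is at most $1-\eps$. By
\eqref{e:inv}, the sum of its squared entries between the fibers over $A$ and
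those over $B$ is at most $\cE_2(A,B)$. We apply the finite case, pass to
fiber counts, and remove the truncation. By Lemma~\ref{l:tree}, the bound
holds for the counts of $X$ in the cubes of $\Delta(\ell)$. Letting
$\ell\to\infty$ completes the proof. \qed

\section{Proof of Theorems \ref{t:23} and \ref{t:24}}\label{s:5}

Let $E=A\cup B$ be finite. Order $A$ and $B$, and let $A_x$ and $B_y$ be the
sets of predecessors of $x$ in $A$ and of $y$ in $B$.

\begin{lemma}\label{l:51}
We always have $I_X(A,B)\ge8\sum_{x\in A,y\in B}|K_{xy}|^4$. Under (E),
\[
I_X(A,B)\le C(\eps)\sum_{x\in A,\,y\in B}\frac{|K_{xy}|^4}{w_xw_y}.
\]
\end{lemma}

\begin{proof}
By the chain rule,
\[
I_X(A,B)=\sum_{x\in A,\,y\in B}I(X_x;X_y\mid X_F),\qquad F=A_x\cup B_y .
\]
Given $X_F$, the variables $X_x$ and $X_y$ have covariance $-p$, where
$p=|K^F_{xy}|^2$. Their joint law is at total variation distance $2p$ from
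the product law. By Pinsker's and Jensen's inequalities, each term above is
at least $8\,\E|K^F_{xy}|^4\ge8|K_{xy}|^4$.

Assume (E). The $\chi^2$-divergence of the same two laws is
$p^2/(\pi^F_x\pi^F_y)$, and it dominates the relative entropy. By
Lemma~\ref{l:31}(1),
\[
I_X(A,B)\le\eps^{-4}\sum_{x,y}\frac{\E|K^{A_x\cup B_y}_{xy}|^4}{w_xw_y}.
\]
We use Lemma~\ref{l:32} twice. First fix $x$ and condition on $X_{A_x}$. The
restriction of $K^{A_x}$ to $B$ satisfies (E) with $\eps^2/2$. For the scalars
$h_y=K^{A_x}_{xy}$ we have $h_y^{B_y}=K^{A_x\cup B_y}_{xy}$. Hence
\[
\sum_y\frac{\E|K^{A_x\cup B_y}_{xy}|^4}{w_y}
\le C\sum_y\frac{\E|K^{A_x}_{xy}|^4}{w_y}.
\]
Next fix $y$, and take the kernel $K_{AA}$ with the scalars $h_x=K_{yx}$.
Then $h_x^{A_x}=K^{A_x}_{yx}$, so
\[
\sum_x\frac{\E|K^{A_x}_{xy}|^4}{w_x}\le C\sum_x\frac{|K_{xy}|^4}{w_x}.
\]
The last three displays give the claim.
\end{proof}

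\subsection{Proof of Theorem \ref{t:23}}

Part (1) is Lemma~\ref{l:51} with $W=1$.

For (2), take the lift of level $\ell$ and an independent copy of
$\Pi_\lambda$. Let $\xi_a$ be the occupation of the root over $a$. The process
$\xi$ is determinantal on $\Delta(\ell)$, with kernel
\[
K_\ell(a,b)=\frac1v\int_a\int_bK(x,y)\,dy\,dx,\qquad 0\le K_\ell\le1-\eps .
\]
Put $Z_a=\max\{\xi_a,\,1_{\{\Pi_\lambda(a)\ge1\}}\}$ and
$\delta=1-e^{-\lambda v}$. The process $1-Z$ is an independent thinning of
$1-\xi$ with retention probability $1-\delta$. Thus $Z$ is determinantal with
kernel $K'=(1-\delta)K_\ell+\delta$. For small $v$,
\[
\lambda v/2\le K'\le1-\eps/2,\qquad K'(a,a)\le(\rho+\lambda)v .
\]
So $K'$ satisfies (E) with the weights $w_a=(\rho+\lambda)v$ and the constant
$\min\{\eps/2,\ \lambda/(2\rho+2\lambda)\}$, which is independent of $\ell$.
By Jensen's inequality, $|K_\ell(a,b)|^4\le v^2\int_a\int_b|K|^4$.
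Lemma~\ref{l:51} therefore gives
\begin{equation}\label{e:Z}
I\big((Z_a)_{a\subset A};(Z_b)_{b\subset B}\big)
\le C(\eps,\rho,\lambda)\,\cE_4(A,B).
\end{equation}

We have $Z_a=N_a+\Pi_\lambda(a)$ for all $a$, unless the lift has a point
other than a root, or $\xi_a+\Pi_\lambda(a)\ge2$ for some $a$. The probability
of this exception is at most
\[
\Big(\int_\Lambda K(x,x)\,dx-\sum_aK_\ell(a,a)\Big)
+|\Lambda|\,\lambda(\rho+\lambda)v .
\]
It tends to zero as $\ell\to\infty$, because $K$ is continuous.

Fix a level $\ell_0$. By Lemma~\ref{l:tree}, the sums of $Z$ over the cubes of
$\Delta(\ell_0)$ converge in total variation to the counts of $Y$ in those
cubes. Hence the bound \eqref{e:Z} holds for these counts. Letting
$\ell_0\to\infty$ proves (2). \qed

\subsection{Proof of Theorem \ref{t:24}}

We may take $A$ and $B$ finite.

(1) Conditioning on $A\subset X$ lowers the mean of $X_y$, for $y\in B$, by
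\[
d_y=K_{yA}K_{AA}^{-1}K_{Ay}\ge\sum_{x\in A}|K_{xy}|^2 .
\]
So the mean of $\sum_yd_yX_y$ drops by $m=\sum_yd_y^2\ge\cD(A,B)$. Both laws
are determinantal, and by \eqref{e:cov} the variance of this statistic is at
most $2m$ under each. Chebyshev's inequality gives
$\varphi_X(A,B)\ge1-16/m$.

(2) Fix a configuration on $A$. Let $H$ be the relative entropy of the
conditional law of $X_B$ with respect to its unconditional law. The chain
rule and the $\chi^2$ bound for Bernoulli laws give
\[
H\le\eps^{-2}\sum_{y\in B}
\E\big[(K^{A\cup B_y}_{yy}-K^{B_y}_{yy})^2\bigm|X_A\big].
\]
Put $F=B_y$. Let $(a_A,a_F)$ be the solution $a$ of
$M_{A\cup F}\,a=K_{A\cup F,\,y}$. Eliminating $a_F$ gives $M'a_A=K^F_{Ay}$,
where $M'=K^F_{AA}-1_{A\setminus X}$ has norm at most one. Therefore
\[
|K^{A\cup F}_{yy}-K^F_{yy}|=|\langle a_A,M'a_A\rangle|\le\|a_A\|^2 .
\]
If we eliminate $a_A$ instead, we find $a_A=h^F_y$. Here
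$h_y=M_A^{-1}K_{Ay}\in\mathbb C^A$, and $h^F_y$ is formed with the kernel
$K^A$ on $B$. Apply Lemma~\ref{l:32} to $K^A$, and then
Lemma~\ref{l:31}(3). We obtain
\[
H\le C\sum_{y\in B}\|h_y\|^4\le C\eps^{-4}\,\cD(A,B).
\]
This bound is uniform in the configuration on $A$, so Pinsker's inequality
proves (2). \qed

\section{Proof of Theorems \ref{t:11} and \ref{t:12}}\label{s:6}

\begin{proof}[Proof of Theorem \ref{t:11}]
We may assume that $f$ is not almost everywhere zero. Then every finite
principal minor of $K$ is positive, because a nonzero trigonometric polynomial
vanishes only on a null set. For $A=(-\infty,0]$ and $B=[g,\infty)$ in $\Z$,
\[
\cE_4(A,B)=\sum_{n\ge g}(n-g+1)|\hat f(n)|^4,\qquad
\cD(A,B)=\sum_{k\ge g}\Big(\sum_{n\ge k}|\hat f(n)|^2\Big)^2 .
\]
If \eqref{e:four} fails, then $\cE_4=\infty$ for every $g$, and
Theorem~\ref{t:21} gives $\beta(g)=1$. If \eqref{e:phi} fails, then
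Theorem~\ref{t:24}(1) gives $\varphi(g)=1$. This proves (1).

Under (A1) we have $\eps\le K\le1-\eps$. If \eqref{e:four} holds, then
$\cE_4\to0$ as $g\to\infty$, and Theorem~\ref{t:23}(1) with \eqref{e:pinsker}
gives $\beta(g)\to0$. If \eqref{e:phi} holds, then $\cD\to0$, and
Theorem~\ref{t:24}(2) gives $\varphi(g)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:12}]
Assumption (A2) holds with $\rho=\int f$, and $\|K\|=\|f\|_\infty$. Almost
surely there is no particle at $0$ or $g$, so we take $A=(-\infty,0)$ and
$B=(g,\infty)$. Then
\[
\cE_p(A,B)=\int_g^\infty(x-g)|\hat f(x)|^p\,dx .
\]
If $\int|x||\hat f(x)|^pdx$ is finite, this tends to zero as $g\to\infty$.
Otherwise it is infinite for every $g$. Hence (1) follows from
Theorem~\ref{t:21}. Part (2) follows from (1), Theorem~\ref{t:23}(2) and
\eqref{e:pinsker}. Part (3) follows from Theorem~\ref{t:22}.
\end{proof}

\section{Examples}\label{s:7}

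\begin{example}[Jumps and H\"older symbols]
Assume (A1). If $f$ has bounded variation, then $\hat f(n)=O(1/n)$, so the
process is $\varphi$-mixing and weak Bernoulli. This covers
$f=\frac14+\frac12 1_{[0,1/2]}$, for which \eqref{e:two} fails. If $f$ is
H\"older continuous of order $\alpha\in(1/4,1)$, then
$\sum_{n\ge k}|\hat f(n)|^2=O(k^{-2\alpha})$, and the same conclusion holds.
The exponent $1/4$ is sharp. For small $c>0$, the symbol
\[
f(x)=\tfrac12+c\sum_{j\ge1}2^{-j/4}\cos(2\pi2^jx)
\]
satisfies (A1) and is H\"older continuous of order $1/4$, but it violates
\eqref{e:four}. Its process is Bernoulli by \cite{LS} and is not weak
Bernoulli.
\end{example}

\begin{example}[Three different thresholds]
Let $s>1/2$. By the Paley--Zygmund theorem, almost every choice of signs makes
$\sum_{n\ge1}\pm n^{-s}\cos(2\pi nx)$ a continuous function. Adding a small
multiple of it to $1/2$ gives a symbol that satisfies (A1). The process is
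weak Bernoulli for every $s>1/2$, and it is $\varphi$-mixing exactly when
$s>3/4$. By \cite{FLQ}, it is $\psi$-mixing exactly when $s>1$.
\end{example}

\begin{example}[An area law]
Let $\eps\le f\le1-\eps$ on $\R^d/\Z^d$, and let $Q_n\subset\Z^d$ be a cube of
side $n$. For $k\in\Z^d$, the ratio $|Q_n\setminus(Q_n-k)|/n^{d-1}$ is at most
$|k|_1$ and converges to $|k|_1$. Theorem~\ref{t:23}(1) shows that
$I_X(Q_n,Q_n^c)=O(n^{d-1})$ if and only if
$\sum_k|k|_1|\hat f(k)|^4<\infty$.
\end{example}

\begin{example}[The sine process]\label{x:sine}
Let $f=1_{[0,1/2]}$ on $\R/\Z$. For $n\ge1$, $|\hat f(n)|^2$ equals
$(\pi n)^{-2}$ if $n$ is odd and $0$ if $n$ is even. So \eqref{e:four} holds.
Fix $g$, and let $U_n$ and $V_n$ be the centered counts in $(-n,0]$ and
$[g,g+n)$. As $n\to\infty$,
\[
\Var U_n=\Var V_n\sim\pi^{-2}\log n,\qquad
\Cov(U_n,V_n)\sim-\tfrac12\pi^{-2}\log n .
\]
Each count is distributed as a sum of independent Bernoulli variables, so
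$\E U_n^4\le C(\Var U_n)^2$ for large $n$. The Cauchy--Schwarz inequality gives
$|\Cov(U_n,V_n)|\le2\sqrt{\beta(g)}\,\|U_n\|_4\|V_n\|_4$. Hence $\beta(g)$ is
bounded below, and the process is not weak Bernoulli.

In contrast, take the sine process on $\R$, delete each point independently
with a positive probability, and superpose a Poisson process of positive
intensity. By Theorem~\ref{t:12}(2) the result is weak Bernoulli, however
small the two perturbations are.
\end{example}

\end{document}
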